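\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Two-sided heat kernel estimates without scaling]{Two-sided estimates of heat kernels of non-symmetric L\'evy processes without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

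\begin{document}

\begin{abstract}
We consider pure-jump L\'evy processes in $\Rd$ whose L\'evy measure is infinite and comparable, up to a dilation, with an isotropic unimodal one. We prove upper and lower estimates of the transition density that agree up to a constant factor and a constant dilation. They hold for all times and in the whole space, need no symmetry, scaling or doubling, and characterize this class of processes. Under lower scaling they reduce to a single radial function, which also bounds all derivatives of the density. This closes, up to a dilation, the gap between the upper and lower estimates of Grzywny and Szczypkowski.
\end{abstract}

\maketitle

\section{Introduction}

Two-sided estimates of heat kernels of jump processes have mostly been obtained one regime at a time. For symmetric processes with scaling indices strictly between $0$ and $2$ see \cite{CK}, \cite{BGR}. Indices equal to $2$ or larger are treated in \cite{Mi} for subordinate Brownian motions, and in \cite{BKKL} for symmetric kernels of polynomial growth whose scale function has lower index above $1$. Truncated and exponentially damped symmetric kernels are the subject of \cite{CKK}, \cite{Sz}. At index $0$ the density may be unbounded, and estimates for classes of isotropic unimodal processes are given in \cite{GRT}, \cite{ChKaKi}. The answers look quite different in these regimes, and it is remarked in \cite{GRT} that a common form may be hard to find even among slowly varying exponents.

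Less is known without symmetry. General upper bounds are proved in \cite{KS15}, and small time bounds by series of convolution powers in \cite{KK}, \cite{Kn}. The closest result to ours is \cite[Theorem~1.1]{GS} of Grzywny and Szczypkowski, recalled in \eqref{GS} below. All of these rest on a lower scaling condition, and the two bounds of \cite[Theorem~1.1]{GS} match only under an additional upper scaling condition. Our aim is to obtain matching bounds with neither condition.

Here is the setting. Let $Y=(Y_t)_{t\geq0}$ be a L\'evy process in $\Rd$ with generating triplet $(0,N,b)$, so that $\EE e^{i\ip{\xi}{Y_t}}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=-i\ip{\xi}{b}-\int_\Rd\big(e^{i\ip{\xi}{z}}-1-i\ip{\xi}{z}\ind_{|z|<1}\big)N(dz)\,.
$$
{\bf Throughout, $N(dz)=n(z)dz$ and $N(\Rd)=\infty$.} Then $Y_t$ has a density $p(t,\cdot)$ for every $t>0$ (\cite[Theorem~27.7]{Sato}). For $r>0$ we use the functions of Pruitt \cite{Pr},
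\begin{gather*}
K(r)=r^{-2}\int_{|z|<r}|z|^2N(dz)\,,\qquad L(r)=\int_{|z|\geq r}N(dz)\,,\qquad h(r)=K(r)+L(r)\,,\\
b_r=b+\int_\Rd z\big(\ind_{|z|<r}-\ind_{|z|<1}\big)N(dz)\,,
\end{gather*}
and we put $r_t=h^{-1}(1/t)$. By a {\it profile} we mean a non-increasing function $g\colon(0,\infty)\to[0,\infty)$ such that $g(|z|)dz$ is an infinite L\'evy measure. It is shown in \cite{GS} that if $n(x)\approx g(|x|)$ and the lower scaling condition $h(r)\leq cK(r)$, $r<T$, holds, then for $t<T$,
\begin{equation}\label{GS}
c^{-1}\big(r_t^{-d}\land t\,n(x)\big)\leq p(t,x+tb_{r_t})\leq c\Big(r_t^{-d}\land\frac{tK(|x|)}{|x|^d}\Big),
\end{equation}
and that the upper bound, multiplied by $r_t^{-|\beta|}$, holds for $|\partial_x^\beta p|$.

Our estimate is built from two objects. The first is {\it the bound function}
\begin{equation}\label{defF}
F_t(r)=t\,g(r)+r^{-d}e^{-\Theta_t(r)}\,,\qquad t,r>0\,,
\end{equation}
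where
$$
\Theta_t(r)=\sup_{\lambda\geq0}\big(2\lambda r-t\Lambda_r(\lambda)\big)\,,\qquad
\Lambda_r(\lambda)=\int_{|z|<r}\big(\cosh(\lambda|z|)-1\big)g(|z|)\,dz\,.
$$
Its two terms correspond to covering a distance of order $r$ by one jump and by several jumps. The second object is a scale. Given $t$ and $x$, we call $r>0$ {\it admissible} if $|x-tb_r|\leq 5d\,r$, and we set
\begin{equation}\label{defrho}
\rho_t(x,v)=\min\big\{r\geq h^{-1}(v/t)\colon\ |x-tb_r|\leq 5d\,r\big\}\,,\qquad v>0\,.
\end{equation}
The minimum exists by Lemma~\ref{lem:basic}.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\it (a)] There are a profile $g$ and $\kappa\geq1$ such that for almost all $x\in\Rd$,
\begin{equation}\label{U}
\kappa^{-1}g(\kappa|x|)\leq n(x)\leq g(|x|)\,.
\end{equation}
\item[\it (b)] There are a profile $g$ and $C\geq1$ such that for all $t>0$ and almost all $x\in\Rd$,
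\begin{equation}\label{main}
C^{-1}\int_0^\infty F_t\big(C\rho_t(x,v)\big)e^{-v}dv\ \leq\ p(t,x)\ \leq\ C\int_0^\infty F_t\big(C^{-1}\rho_t(x,v)\big)e^{-v}dv\,.
\end{equation}
\end{enumerate}
Moreover, (a) implies (b) with the same $g$ and with $C=C(d,\kappa)$.
\end{theorem}

The condition \eqref{U} covers $n(x)\approx g(|x|)$, after multiplying $g$ by a constant. It also allows a rate of tempering that depends on the direction. If $N$ is symmetric and $b=0$, then $\rho_t(x,v)=h^{-1}(v/t)\vee(|x|/(5d))$. Thus \eqref{main} applies to every pure-jump isotropic unimodal process with infinite L\'evy measure, and to our knowledge it is new already in that case. In general the family of centres $tb_r$ cannot be replaced by one centre, since $p(t,\cdot)$ may be unbounded outside every ball (Example~\ref{ex:spikes}).

Under the lower scaling condition of \cite{GS} the integral disappears, and we can include derivatives.

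\begin{theorem}\label{thm:scal}
Assume \eqref{U}. Let $t>0$ and $c_0\geq1$ be such that $h(r)\leq c_0K(r)$ for $r\leq r_t$. Then $p(t,\cdot)$ is smooth, and for every $\beta\in\mathbb{N}_0^d$ there is $C=C(d,\kappa,c_0,\beta)$ such that for all $x\in\Rd$,
\begin{align*}
|\partial_x^\beta p(t,x+tb_{r_t})|&\leq C\,r_t^{-|\beta|}F_t\big(C^{-1}(|x|\vee r_t)\big)\,,\\
p(t,x+tb_{r_t})&\geq C^{-1}F_t\big(C(|x|\vee r_t)\big)\,.
\end{align*}
\end{theorem}

Since $F_t(r)\leq c\,tK(r)r^{-d}$, the first inequality contains the upper bounds of \cite[Theorem~1.1]{GS}. In Example~\ref{ex:poly} neither side of \eqref{GS} has the true order. In the opposite situation, with upper scaling but no lower scaling, the dilation disappears from \eqref{main}, see Corollary~\ref{cor:nodil}.

The dilation cannot be dropped under \eqref{U} alone, because it is already present in the assumption on $n$. For light tails it leaves the constant in the exponent undetermined. Hence our results do not replace the small time estimates without dilation that are known for special exponential tails (\cite{KS17}, \cite{GS}), nor the undilated lower bound in \eqref{GS}.

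The form of $F_t$ has predecessors. Tails of sums of independent random variables were estimated from both sides, through exponential moments of truncated summands, by Hahn and Klass \cite{HK} and by Hitczenko and Montgomery-Smith \cite{HM}; the latter use the same notion of comparability up to a dilation. Legendre transforms appear in the upper bounds for L\'evy densities of Knopova and Schilling \cite{KSch}. Our main task is to obtain pointwise bounds when the small jumps provide no smoothing and the distribution has no single centre.

Sections~\ref{sec:up} and~\ref{sec:low} contain the upper and the lower bound in \eqref{main}. In Section~\ref{sec:two} we prove Theorems~\ref{thm:main} and~\ref{thm:scal}, and Section~\ref{sec:ex} is devoted to examples. Two appendices follow, and they do not depend on Sections~\ref{sec:up}--\ref{sec:ex}. Section~\ref{sec:uni} gives lower bounds for unimodal processes with bounded jumps, and Section~\ref{sec:F} lists properties of $h$, $b_r$ and $F_t$.

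We write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and $|A|$ for the Lebesgue measure of $A$. We let $K_0(r)=r^{-2}\int_{|z|<r}|z|^2g(|z|)dz$. The letter $c$ denotes positive constants that may change at each occurrence, and $f_1\approx f_2$ means $c^{-1}f_2\leq f_1\leq cf_2$. After changing $n$ on a null set, \eqref{U} holds for all $x\neq0$. Replacing $(N,b,g)$ by $(tN,tb,tg)$ preserves \eqref{U} and reduces time $t$ to time $1$. When $t=1$ we drop it from $p$, $F$, $\Theta$ and $\rho$.

\section{Upper bounds}\label{sec:up}

In this section we assume \eqref{U}, and constants depend only on $d$ and $\kappa$.

\begin{theorem}\label{thm:up}
For all $t>0$ and almost all $x\in\Rd$,
$$
p(t,x)\leq c\int_0^\infty F_t\Big(\frac{\rho_t(x,v)}{32d}\Big)e^{-v}dv\,.
$$
\end{theorem}

We take $t=1$ and prepare the proof with two lemmas. First we slice $n$ into layers that resemble indicators of balls. For $u>0$ let $s(u)=\sup\{r\colon g(r)>u\}\in(0,\infty)$ and
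$$
k_u(z)=\kappa^{-1}\ind_{g(\kappa|z|)>u}+\frac{n(z)-\kappa^{-1}g(\kappa|z|)}{g(|z|)}\,\ind_{g(|z|)>u}\,,
$$
where the last term is zero if $g(|z|)=0$. Then $\int_0^\infty k_u\,du=n$, and for each $u$, almost everywhere,
\begin{equation}\label{layer}
\kappa^{-1}\ind_{B_{s(u)/\kappa}}\leq k_u\leq 2\,\ind_{B_{s(u)}}\,.
\end{equation}
Put
$$
n_u=\int_0^u k_w\,dw\,,\qquad n^u=n-n_u\,,\qquad M(u)=\int_\Rd n_u(z)\,dz\leq2\int_\Rd\big(g(|z|)\land u\big)dz<\infty\,.
$$
The function $M$ is locally absolutely continuous, increases from $0$ to $\infty$, and $M'(u)\approx s(u)^d$. Let $Y^u$ be an infinitely divisible vector with triplet $(0,\,n^u(z)dz,\,b-\int_{|z|<1}z\,n_u(z)dz)$. Adding to $Y^u$ an independent compound Poisson vector with L\'evy density $n_u$ gives the law of $Y_1$. Since $n^u=0$ almost everywhere outside $B_{s(u)}$,
\begin{equation}\label{mean}
\EE Y^u=b_r-\int_{|z|<r}z\,n_u(z)\,dz\,,\qquad r\geq s(u)\,.
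\end{equation}
The next formula amounts to conditioning on the lowest layer that produces a jump.

\begin{lemma}\label{lem:rep}
For almost all $x\in\Rd$ we have $p(x)=\int_0^\infty e^{-M(u)}\,\EE\, k_u(x-Y^u)\,du$.
\end{lemma}
\begin{proof}
Fix $\xi\in\Rd$ and let $\hat k_u=\int e^{i\ip{\xi}{z}}k_u(z)dz$. By the decomposition of $Y_1$ above,
$$
\chi(u):=e^{-M(u)}\EE e^{i\ip{\xi}{Y^u}}=\exp\Big(-\Psi(\xi)-\int_0^u\hat k_w\,dw\Big).
$$
Thus $\chi'=-\hat k_u\chi$ and $|\chi(u)|\leq e^{-M(u)}\to0$ as $u\to\infty$. Hence $e^{-\Psi(\xi)}=\int_0^\infty\hat k_u\chi(u)du$. The last integral is the Fourier transform of the asserted expression, which has total mass $\int_0^\infty e^{-M}M'du=1$.
\end{proof}

Now fix $x\in\Rd$. For $u>0$ we write $s=s(u)$, $M=M(u)$ and
$$
V=\int_\Rd|z|^2n^u(z)dz\,,\quad D=|x-\EE Y^u|\,,\quad r_0=s\vee\sqrt V\vee D\,,\quad f(u)=\PP(|x-Y^u|\leq s)\,.
$$

\begin{lemma}\label{lem:local}
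We have $f(u)\leq c\,s^dr_0^{-d}$. If $r_0\geq16d\,s$, then $f(u)\leq c\,s^dF(r_0/(16d))$.
\end{lemma}
\begin{proof}
Write $Y^u=\EE Y^u+W+W'$, where $W,W'$ are independent, centred and have L\'evy density $n^u/2$. By \eqref{layer},
$$
\int\ip{\xi}{z}^2k_w(z)dz\geq c|\xi|^2s(w)^{d+2}\geq c|\xi|^2\int|z|^2k_w(z)dz\,.
$$
We integrate over $w>u$ and use $1-\cos y\geq y^2/3$ for $|y|\leq1$. This gives $|\EE e^{i\ip{\xi}{W}}|\leq e^{-cV|\xi|^2}$ for $|\xi|\leq1/s$. With $\sigma=s\vee\sqrt V$, Esseen's concentration inequality \cite{Es} yields
$$
Q:=\sup_{y\in\Rd}\PP(|W-y|\leq s)\leq c\,s^d\int_{|\xi|\leq1/s}|\EE e^{i\ip{\xi}{W}}|\,d\xi\leq c\,(s/\sigma)^d\,.
$$
Since $f(u)\leq Q$, the first claim holds if $D\leq2\sigma$.

If $D\geq2s$ and $|x-Y^u|\leq s$, then $|W|\geq D/4$ or $|W'|\geq D/4$. By independence,
\begin{equation}\label{split}
f(u)\leq2Q\,\PP(|W|\geq D/4)\,,\qquad D\geq2s\,.
\end{equation}
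We apply the exponential Markov inequality to the coordinates of $\pm W$ and use $e^y-1-y\leq2(\cosh y-1)$. For $\lambda\geq0$ we get
\begin{equation}\label{cher}
\PP(|W|\geq D/4)\leq2d\exp\Big(-\frac{\lambda D}{4d}+\int\big(\cosh(\lambda|z|)-1\big)n^u(z)dz\Big).
\end{equation}
For $\lambda=1/\sigma$ the integral is at most $V/\sigma^2\leq1$, so
\begin{equation}\label{cher1}
\PP(|W|\geq D/4)\leq c\,e^{-D/(4d\sigma)}\leq c\,(\sigma/D)^{2d}\,.
\end{equation}
Together with \eqref{split} this proves the first claim for $D>2\sigma$.

Suppose that $R:=r_0/(16d)\geq s$. Then $n^u(z)\leq g(|z|)\ind_{|z|<R}$ almost everywhere. If $r_0=\sqrt V$, we have $K_0(R)\geq V/R^2\geq1$. So $F(R)\geq e^{-2}R^{-d}$ by Lemma~\ref{lem:F}(i), and the first claim suffices. Otherwise $r_0=D$, and the exponent in \eqref{cher} is at most $-2(2\lambda R-\Lambda_R(\lambda))$. Hence $\PP(|W|\geq D/4)\leq2de^{-2\Theta(R)}$. We insert the geometric mean of this bound and \eqref{cher1} into \eqref{split}, and obtain $f(u)\leq c\,(s/D)^de^{-\Theta(R)}\leq c\,s^dF(R)$.
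\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:up}]
{\it Step 1.} Fix $u>0$ and define
$$
\phi(r)=\frac1r\int_{|z|<r}|z|\,n_u(z)dz\,,\qquad\Delta(r)=\int_{|z|<r}\Big(1-\frac{|z|^2}{r^2}\Big)n_u(z)dz\,.
$$
From \eqref{mean} and $n=n^u+n_u$ we get for $r\geq r_0$,
\begin{equation}\label{two}
|x-b_r|\leq r\big(1+\phi(r)\big)\,,\qquad h(r)\leq1+M-\Delta(r)\leq 1+M\,.
\end{equation}
Suppose that $r_0$ is not admissible, and let $r$ be the smallest admissible number above $r_0$. We claim that
\begin{equation}\label{move}
r_0^{-d}\leq c\,F(r)\,e^{(M-h(r))/2}\,.
\end{equation}
By \eqref{two} and continuity, $\phi\geq5d-1\geq4d$ on $[r_0,r]$. Therefore
$$
4d\log\frac r{r_0}\leq\int_0^r\phi(y)\frac{dy}y=\int_{|z|<r}\Big(1-\frac{|z|}r\Big)n_u(z)dz\leq\Delta(r)\,.
$$
Further, by the Cauchy--Schwarz inequality,
$$
16\leq\phi(r)^2\leq K_0(r)\int_{|z|<r}n_u(z)dz\leq K_0(r)\big(\Delta(r)+K_0(r)\big)\,.
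$$
Considering $K_0(r)\geq1$ and $K_0(r)<1$ separately, we get $\Theta(r)\leq2/K_0(r)\leq2+\Delta(r)/8$ from Lemma~\ref{lem:F}(i). Thus
$$
r_0^{-d}\leq r^{-d}e^{\Delta(r)/4}\leq e^2F(r)e^{\Delta(r)/2}\,,
$$
and \eqref{move} follows from \eqref{two}.

{\it Step 2.} Let $H(v)=F(\rho(x,v)/(32d))$. By \eqref{defrho} and Lemma~\ref{lem:F}(iii),
\begin{equation}\label{H}
F(r)+F(r/(16d))\leq c\,H(v)\qquad\text{if $r$ is admissible and $h(r)\leq v$}\,.
\end{equation}
Lemma~\ref{lem:rep} and \eqref{layer} give $p(x)\leq2\int_0^\infty e^{-M(u)}f(u)du$ for almost all $x$. Let $U$ be the set of those $u$ for which $r_0$ is admissible and $r_0<16d\,s$. If $u\in U$ and $M(u)\leq v$, then
$$
u<g(r_0/(16d))\leq c\,H(v+1)
$$
by the definition of $s(u)$, \eqref{two} and \eqref{H}. Since $f\leq1$,
$$
\int_Ue^{-M(u)}f(u)du\leq\int_0^\infty\big|\{u\in U\colon M(u)\leq v\}\big|\,e^{-v}dv\leq c\int_0^\infty H(v)e^{-v}dv\,.
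$$

{\it Step 3.} For $u\notin U$ there is an admissible $r$ such that $h(r)\leq M+1$ and
$$
f(u)\leq c\,s^d\big(F(r)+F(r/(16d))\big)e^{(M-h(r))/2}\,.
$$
Indeed, if $r_0$ is admissible, we take $r=r_0$ and use the second part of Lemma~\ref{lem:local}. If it is not, we use the first part and \eqref{move}. Integrating \eqref{H} over $v\in[h(r),h(r)+1]$, we find that
$$
f(u)\leq c\,s(u)^de^{M(u)/2}\int_0^{M(u)+2}H(v)e^{-v/2}dv\,.
$$
Recall that $s(u)^d\approx M'(u)$. The substitution $w=M(u)$ and Tonelli's theorem give
$$
\int_{U^c}e^{-M(u)}f(u)du\leq c\int_0^\infty e^{-w/2}\int_0^{w+2}H(v)e^{-v/2}dv\,dw\leq c\int_0^\infty H(v)e^{-v}dv\,.
$$
Together with Step 2 this proves the theorem.
\end{proof}

\section{Lower bounds}\label{sec:low}

We again assume \eqref{U}, and constants depend only on $d$ and $\kappa$. As in \cite{GS20} and \cite{GS}, the lower bound comes from a symmetric component of the process. In order to add up the contributions of different scales, we sort the paths by the size of their largest jump.

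\begin{theorem}\label{thm:low}
There is $a=a(d,\kappa)\geq1$ such that for all $t>0$ and almost all $x\in\Rd$,
$$
p(t,x)\geq c\int_0^\infty F_t\big(a\rho_t(x,v)\big)e^{-v}dv\,.
$$
\end{theorem}

\begin{proof}
Let $t=1$, $\tau=1/(2\kappa^{d+1})$, $\eps=\tau/(6d^2)$ and $a=9d\kappa/\eps$. We use the process $X^R$ and the function $q_R$ of Section~\ref{sec:uni}. Denote by $J$ the length of the largest jump of $Y$ up to time $1$.

{\it Step 1.} Given $R>0$, choose $R'<R$ with $L(R')=L(R)+1$, and let $E_R=\{R'\leq J<R\}$. We show that
\begin{equation}\label{ER}
\PP(Y_1\in dy,\,E_R)\geq\tfrac14e^{-L(R)}\,q_R\Big(\kappa|y-b_R|+2\kappa R\sqrt{K_0(R)}\Big)dy\,.
\end{equation}
The restriction $\nu$ of $N$ to $B_R\setminus B_{R'}$ is a probability measure. The event $E_R$ says that there is no jump outside $B_R$, and at least one in $B_R\setminus B_{R'}$. Since $k2^{1-k}\leq1$ for $k\in\mathbb{N}$,
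$$
e^{-1}\sum_{k\geq1}\frac{\nu^{*k}}{k!}\ \geq\ e^{-1/2}\,\nu*\Big(e^{-1/2}\sum_{j\geq0}\frac{(\nu/2)^{*j}}{j!}\Big).
$$
Therefore
$$
\PP(Y_1\in dy,\,E_R)\geq e^{-L(R)-1/2}\,\PP(\zeta+\widetilde Y\in dy)\,,
$$
where $\zeta$ has law $\nu$, and $\widetilde Y$ is an independent infinitely divisible vector with L\'evy measure $N|_{B_R}-\nu/2$ and mean $b_R-\EE\zeta/2$. This L\'evy measure dominates $(2\kappa)^{-1}g(\kappa|z|)\ind_{\kappa|z|<R}\,dz$, which is the L\'evy measure of $X^R_\tau/\kappa$. So, in law,
$$
\zeta+\widetilde Y=b_R+X^R_\tau/\kappa+Z\,,\qquad Z=\zeta-\EE\zeta/2+Z'\,,
$$
where $X^R_\tau,\zeta,Z'$ are independent, $\EE Z'=0$ and $\EE|Z'|^2\leq R^2K(R)$. Also $\EE|\zeta-\EE\zeta/2|^2\leq\EE|\zeta|^2\leq R^2K(R)$. Thus $\EE|Z|^2\leq2R^2K_0(R)$, and $|Z|\leq2R\sqrt{K_0(R)}$ with probability at least $1/2$. As $q_R$ is non-increasing, \eqref{ER} follows.

{\it Step 2.} For $i\in\mathbb{N}_0$ let $p_i$ be the density of $\PP(Y_1\in dy,\ i-1\leq L(J)<i+2)$. Let $r$ be admissible for $x$, and let $i=\lfloor L(r)\rfloor$. We claim that for almost all $y\in B(x,r)$,
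\begin{equation}\label{pi}
p_i(y)\geq c\,e^{-L(r)-K(r)/2}F(ar)\,.
\end{equation}
Note that $|y-b_r|\leq6d\,r$ for such $y$.

Suppose first that $K_0(ar)\leq a^{-2}$, and take $R=ar$. Then $R\sqrt{K_0(R)}\leq r$, and Lemma~\ref{lem:basic}(ii) gives $0\leq L(r)-L(R)\leq1$ and $|b_R-b_r|\leq r$. On $E_R$ we thus have $|L(J)-L(r)|\leq1$, so $p_i(y)dy$ dominates the measure in \eqref{ER}. The argument of $q_R$ there is at most $9d\kappa r=\eps R$. Since $a^{-2}\leq\eps^2/8$, Lemma~\ref{lem:LD} yields \eqref{pi}.

Suppose now that $K_0(ar)>a^{-2}$, and take $R=r$. Again $|L(J)-L(r)|\leq1$ on $E_R$. By Lemma~\ref{lem:basic}(iii), $K_0(r)\geq a^{-d-2}$. Hence the argument of $q_R$ in \eqref{ER} is at most $\theta r\sqrt{K_0(r)}$ with $\theta=\theta(d,\kappa)$, and Lemma~\ref{lem:diff} gives
$$
p_i(y)\geq c\,e^{-L(r)}r^{-d}K_0(r)^{-d/2}\geq c\,e^{-L(r)}K_0(r)^{-1-d/2}F(ar)\,.
$$
The second inequality uses $F(ar)\leq c\,r^{-d}K_0(r)$, see Lemmas~\ref{lem:F}(ii) and~\ref{lem:basic}(iii). Since $K_0\approx K$, we have $K_0(r)^{1+d/2}\leq c\,e^{K(r)/2}$, and \eqref{pi} follows.

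{\it Step 3.} Almost every $x$ is a Lebesgue point of all the $p_i$ and satisfies $\sum_ip_i(x)\leq3p(x)$. For such $x$, \eqref{pi} holds at $y=x$ for all admissible $r$ simultaneously. Take $r=\rho(x,v)$. Then $i\leq h(r)\leq v$ and
$$
L(r)+K(r)/2=\big(L(r)+h(r)\big)/2\leq(i+1+v)/2\,.
$$
Hence $F(a\rho(x,v))\leq c\sum_{i\leq v}p_i(x)e^{(i+v)/2}$, and
$$
\int_0^\infty F\big(a\rho(x,v)\big)e^{-v}dv\leq c\sum_{i\geq0}p_i(x)\int_i^\infty e^{(i-v)/2}dv\leq c\,p(x)\,.
$$
This is the assertion.
\end{proof}

\section{Two-sided estimates and derivatives}\label{sec:two}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:up} and~\ref{thm:low} with Lemma~\ref{lem:F}(iii) show that {\it (a)} implies {\it (b)}, with the same $g$ and $C=C(d,\kappa)$.

Assume {\it (b)}. Let $\varphi\geq0$ be continuous and supported in $\{1/R\leq|x|\leq R\}$. Constants below do not depend on $t$, $x$ and $v$. By \cite[Corollary~8.9]{Sato},
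\begin{equation}\label{vague}
\lim_{t\to0^+}\frac1t\int\varphi(x)p(t,x)dx=\int\varphi(x)n(x)dx\,.
\end{equation}
For fixed $x\neq0$ and $v>0$ we have $\rho_t(x,v)\leq|x|$ when $t$ is small, and then $F_t(C\rho_t(x,v))\geq tg(C|x|)$. Fatou's lemma and \eqref{vague} give $n(x)\geq C^{-1}g(C|x|)$ almost everywhere. In particular $K_0\leq cK$, by Lemma~\ref{lem:basic}(iv).

We turn to the upper bound for $n$. Let $1/R\leq|x|\leq R$ and $r=\rho_t(x,v)$. If $r\geq|x|/(10d)$, then by Lemma~\ref{lem:F}(ii),
$$
F_t(r/C)\leq t\,g\big(|x|/(10dC)\big)+c\,t^2\,.
$$
If $r<|x|/(10d)$, then admissibility and Lemma~\ref{lem:basic}(ii) imply
$$
1/(2R)\leq t|b_r|\leq t|b_R|+R\sqrt{tK(R)\,v}\,,
$$
so $v\geq c_1/t$ for some $c_1>0$ and all small $t$. We check that such $v$ are negligible. For $s\in[r,2r]$ we have $K(r)\leq4K(s)$, $th(s)\leq v$ and $|x-tb_s|\leq(5d+v)s$. By Lemma~\ref{lem:F}(ii),
$$
F_t(r/C)\leq c\,\frac{tK(r)}{r^d}\leq c\int_{h^{-1}(v/t)}^\infty\frac{tK(s)}{s^d}\,\ind_{|x-tb_s|\leq(5d+v)s}\,\frac{ds}s\,.
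$$
Since $h'(s)=-2K(s)/s$, the integral of the right-hand side over $x\in\Rd$ is at most $c(1+v)^{d+1}$. So the pairs $(x,v)$ with $r<|x|/(10d)$ contribute at most $c\int_{c_1/t}^\infty(1+v)^{d+1}e^{-v}dv=o(t)$ to the upper bound for $\int\varphi(x)p(t,x)dx$. By \eqref{vague}, $n(x)\leq Cg(|x|/(10dC))$ almost everywhere. Thus {\it (a)} holds with the profile $r\mapsto Cg(r/(10dC))$ and $\kappa=10dC^2$.
\end{proof}

The extra hypothesis of the next result is the global form of the upper scaling condition in the last part of \cite[Theorem~1.1]{GS}. No lower scaling is required.

\begin{corollary}\label{cor:nodil}
Assume \eqref{U}, and let $K_0(r)\leq c_1r^dg(r)$ for all $r>0$. Then for all $t>0$ and almost all $x\in\Rd$,
$$
p(t,x)\approx t\int_0^\infty g\big(\rho_t(x,v)\big)e^{-v}dv\,,
$$
with constants depending only on $d,\kappa,c_1$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:F}(ii) gives $F_t\approx tg$. By Lemma~\ref{lem:basic}, $g(r)\leq c\,r^{-d}K_0(2r)\leq c\,g(2r)$, so dilations change $g$ only by a bounded factor.
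\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:scal}]
After rescaling time and space and translating, we may assume that $t=1$, $r_t=1$ and $b_1=b=0$. Constants may now depend on $d,\kappa,c_0,\beta$. Put $\alpha=2/c_0$. From $h'=-2K/r$ we get $h(r)\geq r^{-\alpha}$ for $r\leq1$. For $r\geq1$ we have $K_0(r)\geq K(1)r^{-2}\geq r^{-2}/c_0$. By Lemma~\ref{lem:F}(i) and (iii) there is $c_1$ such that
\begin{equation}\label{gauss}
F(r)\geq c\,e^{-c_1r^2}\,,\qquad r>0\,.
\end{equation}

{\it Step 1.} Let $j(z)=(2\kappa)^{-1}g(\kappa|z|)\ind_{|z|<1}$. The function $\psi(\xi)=\int(1-\cos\ip{\xi}{z})j(z)dz$ is entire, and for $\xi,\eta\in\Rd$,
$$
{\rm Re}\,\psi(\xi+i\eta)=\int\big(1-\cos\ip{\xi}{z}\cosh\ip{\eta}{z}\big)j(z)dz\geq\psi(\xi)-\Lambda_1(|\eta|)\,.
$$
Moreover, $\psi(\xi)\geq cK_0(1/|\xi|)\geq c|\xi|^\alpha$ for $|\xi|\geq1$. So $e^{-\psi}$ is the Fourier transform of a smooth probability density $w$. Shifting the contour in the inversion formula, as in \cite{KSch}, we get for $\lambda\geq0$,
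$$
|\partial^\beta w(y)|\leq c\,(1+\lambda)^{|\beta|}e^{-\lambda|y|+\Lambda_1(\lambda)}\leq c\,e^{-\lambda(|y|-1)+\Lambda_1(\lambda)}\,.
$$
Since $\Lambda_1(1)\leq K_0(1)\leq c$, the choice $\lambda=1$ gives $|\partial^\beta w(y)|\leq ce^{-|y|}$. If $r\geq1$ and $|y|\geq5r$, the exponent is at most $-2(2\lambda r-\Lambda_r(\lambda))$, so also $|\partial^\beta w(y)|\leq ce^{-2\Theta(r)}$. The geometric mean of the two bounds gives
\begin{equation}\label{w}
|\partial^\beta w(y)|\leq c\,F(r)\,,\qquad r\geq1,\ |y|\geq5r\,.
\end{equation}

{\it Step 2.} We have $p=w*\tilde p$, where $\tilde p$ corresponds to the triplet $(0,(n-j)dz,0)$. In particular $p$ is smooth. The density $n-j$ is at least $n/2$, satisfies \eqref{U} with $g$ and $2\kappa$, and leads to the same $b_r$. Hence its scale $r=\tilde\rho(x,v)$ satisfies $h(r)\leq2v$ and $|x-b_r|\leq5d\,r$. Put $D=|x|\vee1$ and $C_1=384d^2\vee\sqrt{8c_1}$.

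If $r\geq1$, then $|b_r|\leq r$ by Lemma~\ref{lem:basic}(ii). So $r\geq D/(6d)$, and $F(r/(32d))\leq cF(D/C_1)$ by Lemma~\ref{lem:F}(iii).

If $r<1$, then $|b_r|\leq\sqrt{2v}$, and so $D^2\leq50d^2+4v$. Moreover, $r^{-\alpha}\leq h(r)\leq2v$. By Lemma~\ref{lem:F}(ii) and \eqref{gauss},
$$
F(r/(32d))\leq c\,r^{-d}K(r)\leq c\,v^{1+d/\alpha}e^{v/2}e^{-D^2/8}\leq c\,v^{1+d/\alpha}e^{v/2}F(D/C_1)\,.
$$
Theorem~\ref{thm:up} now gives $\tilde p(x)\leq cF((|x|\vee1)/C_1)$ almost everywhere.

{\it Step 3.} For $|x|\geq10$ we use Step 2, \eqref{w} with $r=|x|/10$, and Lemma~\ref{lem:F}(iii):
$$
|\partial^\beta p(x)|\leq\|\partial^\beta w\|_1\esssup_{|y|\geq|x|/2}\tilde p(y)+\sup_{|y|\geq|x|/2}|\partial^\beta w(y)|\leq c\,F\big(D/(4C_1)\big)\,.
$$
For $|x|<10$ the same bound follows from $|\partial^\beta p|\leq\|\partial^\beta w\|_\infty\leq c$ and \eqref{gauss}.

Finally, $h(D)\leq1$ and $|x-b_D|\leq2D$, so $\rho(x,v)\leq D$ for $v\geq1$. By Theorem~\ref{thm:low} and Lemma~\ref{lem:F}(iii), almost every $x$ satisfies $p(x)\geq cF(R)$ for all $R\geq2aD$. As $p$ is continuous, $p(x)\geq cF(3aD)$ for every $x$. By Lemma~\ref{lem:F}(iii) all the constants can be replaced by one large $C$.
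\end{proof}

\section{Examples}\label{sec:ex}

We begin with a case where \eqref{GS} applies but is not sharp.

\begin{example}\label{ex:poly}
Let $n(x)\approx|x|^{-d-\alpha}\land|x|^{-d-\gamma}$, where $0<\alpha<2<\gamma$. For $t\geq1$ and $|x|\geq\sqrt t$, the density $p(t,x+tb_{r_t})$ is bounded above and below by constant multiples of
$$
t|x|^{-d-\gamma}+t^{-d/2}e^{-c|x|^2/t}\,,
$$
with different $c$ on the two sides. Derivatives obey the upper bound multiplied by $t^{-|\beta|/2}$. Indeed, $h(r)\approx K(r)\approx r^{-\alpha}\land r^{-2}$ and $r_t\approx\sqrt t$, so Theorem~\ref{thm:scal} and Lemma~\ref{lem:F}(i),(iv) apply. For $|x|^2=t\log\log t$ and $t\to\infty$, the density is of larger order than the left-hand side of \eqref{GS}, and of smaller order than the right-hand side. For symmetric kernels compare \cite{BKKL}.
\end{example}

The same function $\Theta_t$ also produces Poissonian tails, known in symmetric cases from \cite{CKK}, \cite{Sz}.

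\begin{example}
Let $g=0$ on $(1,\infty)$ and $g(3/4)>0$. Then $\Theta_t(r)\approx r\log(1+r/t)$ for all $t>0$ and $r\geq1$, whatever the singularity of $g$ at zero. To see this, note that $c(\cosh(\lambda/2)-1)\leq\Lambda_r(\lambda)\leq K_0(1)(\cosh\lambda-1)$ and that $\sup_{\lambda\geq0}(\lambda y+1-\cosh\lambda)\approx y\log(1+y)$ for $y>0$.
\end{example}

In the last two examples lower scaling fails, and $N$ need not be symmetric.

\begin{example}
Let $g(r)=r^{-d}(1+r)^{-1}$ and $n(x)=m(x/|x|)g(|x|)$, where $\kappa^{-1}\leq m\leq1$. Let $A$ be the integral of $m$ over the unit sphere, and let $b=\int_{|z|<1}zN(dz)$. Then, uniformly in $0<t\leq2d/A$ and almost all $|x|\leq1/2$,
$$
p(t,x)\approx t|x|^{At-d}+t^2\int_{|x|}^1r^{At-d-1}dr\,.
$$
So the singularity at the origin is a power for $t<d/A$, is logarithmic for $t=d/A$, and disappears afterwards. Indeed, Corollary~\ref{cor:nodil} applies, and $|tb_r|\leq2d\,r$ gives $\rho_t(x,v)\approx|x|\vee h^{-1}(v/t)$. Substituting $v=th(r)$ we get
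$$
p(t,x)\approx tg(|x|)e^{-th(|x|)}+t^2\int_{|x|}^\infty g(r)K(r)e^{-th(r)}\frac{dr}r\,.
$$
On $(0,1]$ we have $K\approx1$ and $h(r)=A\log(1/r)+O(1)$, while the integral over $(1,\infty)$ is bounded.
\end{example}

\begin{example}\label{ex:spikes}
Let $d=1$, $b=0$, $s_1=1/2$, $s_{j+1}=\exp(-s_j^{-2})$ and
$$
g=\sum_{j\geq1}s_j^{-2}\ind_{(0,s_j)}\,,\qquad n(x)=g(|x|)\big(\ind_{x>0}+\tfrac12\ind_{x<0}\big)\,.
$$
Although the jumps are bounded, for every $t>0$ the density $p(t,\cdot)$ is essentially unbounded on every half-line $(-\infty,y)$. To verify this, put $R_j=\sqrt{s_j}\in(s_j,s_{j-1})$ for $j\geq2$. Direct computation gives
$$
K_0(R_j)\geq\frac23\,,\qquad h(R_j)\leq\frac c{s_{j-1}}\,,\qquad b_{R_j}=-\frac14\sum_{i<j}\Big(1-\frac{s_j}{s_i^2}\Big)\longrightarrow-\infty\,.
$$
If $|x-tb_{R_j}|\leq R_j$ and $v\geq th(R_j)$, then $\rho_t(x,v)\leq R_j$. By \eqref{main} and Lemma~\ref{lem:F}(i),(iii), for almost all such $x$,
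$$
p(t,x)\geq c\,F_t(2CR_j)e^{-th(R_j)}\geq c(t)\exp\Big(\frac1{2s_{j-1}^2}-\frac{ct}{s_{j-1}}\Big)\longrightarrow\infty\,.
$$
\end{example}

\section{Appendix - unimodal processes with bounded jumps}\label{sec:uni}

Fix a profile $g$ and $\tau\in(0,1]$. For $R>0$ let $X=X^R$ be the L\'evy process with triplet $(0,\,g(|z|)\ind_{|z|<R}\,dz,\,0)$. Then $\EE|X_t|^2=tR^2K_0(R)$. By Watanabe's theorem \cite{Wa}, the density of $X_\tau$ has the form $q_R(|x|)$ with $q_R$ non-increasing. In particular,
\begin{equation}\label{ann}
q_R(r)\geq\PP(r<|X_\tau|\leq r')/|B_{r'}|\,,\qquad0<r<r'\,.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\delta,\theta>0$, $K_0(R)\geq\delta$ and $\sigma=R\sqrt{K_0(R)}$. Then $q_R(\theta\sigma)\geq c\,\sigma^{-d}$ with $c=c(d,\tau,\delta,\theta)$.
\end{lemma}
\begin{proof}
Let $m=\lceil4d\theta^2/\tau\rceil$. The first coordinate $\zeta$ of $X_{\tau/m}$ is symmetric, has variance $w=\tau\sigma^2/(dm)$, and
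$$
\EE\zeta^4\leq3w^2+R^2w\leq\big(3+dm/(\tau\delta)\big)w^2\,.
$$
The Paley--Zygmund inequality gives $\PP(\zeta>\sqrt w/2)\geq c$. Since $m\sqrt w/2\geq\theta\sigma$, independence of increments yields $\PP(|X_\tau|>\theta\sigma)\geq c^m=:c_1$. By Chebyshev's inequality, $\PP(|X_\tau|>\sigma\sqrt{2/c_1})\leq c_1/2$. Now apply \eqref{ann}.
\end{proof}

The next lemma reverses the exponential Markov inequality. Its proof adapts the use of iterated Hoffmann-J{\o}rgensen inequalities in \cite{HM}.

\begin{lemma}\label{lem:LD}
Let $\eps=\tau/(6d^2)$ and $K_0(R)\leq\eps^2/8$. Then $q_R(\eps R)\geq c\,F(R)$ with $c=c(d,\tau)$.
\end{lemma}
\begin{proof}
By rescaling space we may take $R=1$.

{\it Step 1.} Split off from $X$ the compound Poisson process with L\'evy density $g(1)\ind_{B_1}$. Here $g(1)\leq cK_0(1)\leq c$. By Chebyshev's inequality the remaining process lies in $B_{1/2}$ at time $\tau$ with probability at least $1/2$. Considering exactly one jump of the first process, we see that $q_1\geq\frac12\tau g(1)e^{-\tau g(1)|B_1|}$ on $(0,1/2)$. So $q_1(\eps)\geq c\,g(1)$.

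{\it Step 2.} Let $\gamma=\PP(\sup_{t\leq\tau}|X_t|>\eps)$. It is positive, because $X_\tau$ has unbounded support. By the inequalities of L\'evy and Chebyshev,
$$
\gamma\leq2\,\PP(|X_\tau|>\eps)\leq1/4\,.
$$
At the first time when $|X|$ exceeds $\eps$, it is at most $1+\eps$. So the strong Markov property gives $\PP(|X_\tau|>2)\leq\gamma^2\leq\gamma/4$. Hence $\PP(\eps<|X_\tau|\leq2)\geq\gamma/4$, and $q_1(\eps)\geq c\gamma$ by \eqref{ann}.

{\it Step 3.} It remains to show that $\gamma\geq c\,e^{-\Theta(1)}$. Put $\lambda=\log(1/\gamma)$ and $\mu=\int_{2\eps<|z|<1}g(|z|)dz$. On the event $\sup_{t\leq\tau}|X_t|\leq\eps$ there is no jump longer than $2\eps$. Thus $e^{-\tau\mu}\geq1-\gamma$, so $\tau\mu\leq2\gamma$ and
\begin{equation}\label{big}
\int_{2\eps<|z|<1}\big(\cosh(\lambda|z|)-1\big)g(|z|)dz\leq\mu e^\lambda\leq2/\tau\,.
\end{equation}
Let $X'$ be $X$ with the jumps longer than $2\eps$ removed. It agrees with $X$ on that event, so $\PP(\sup_{t\leq\tau}|X'_t|>\eps)\leq\gamma$. Since $|X'|$ overshoots any level by at most $2\eps$, the strong Markov property and induction give
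$$
\PP\Big(\sup_{t\leq\tau}|X'_t|>3k\eps\Big)\leq\gamma^k\,,\qquad k\in\mathbb{N}\,.
$$
For $\eta=\sqrt d\,\lambda$ we have $\gamma e^{3\eps\eta}\leq\gamma^{1/2}\leq1/2$. Therefore
$$
\EE e^{\eta|X'_\tau|}\leq\sum_{k\geq0}e^{3(k+1)\eps\eta}\gamma^k\leq2e^{3\eps\eta}\,.
$$
Next, $\cosh(\lambda|z|)-1\leq\sum_{i=1}^d(\cosh(\eta z_i)-1)$. The L\'evy--Khintchine formula for the coordinates of $X'_\tau$ gives
$$
\tau\int_{|z|\leq2\eps}\big(\cosh(\lambda|z|)-1\big)g(|z|)dz\leq d\log\EE e^{\eta|X'_\tau|}\leq d\,(3\eps\eta+1)\leq\tau\lambda+d\,.
$$
With \eqref{big} this yields $\Lambda_1(\lambda)\leq\lambda+(d+2)/\tau$. Thus $\Theta(1)\geq\log(1/\gamma)-(d+2)/\tau$, as required.
\end{proof}

\section{Appendix - the bound function}\label{sec:F}

In this section $g$ is an arbitrary profile. The first lemma gathers standard facts, cf.\ \cite{GS20}, \cite{GS}.

\begin{lemma}\label{lem:basic}
The following hold.
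\begin{enumerate}
\item[\rm(i)] The function $h$ decreases strictly from $\infty$ to $0$, and $h'(r)=-2K(r)/r$. The functions $r^2K(r)$ and $r^2K_0(r)$ are non-decreasing, and $L(r)$ and $b_r$ are continuous.
\item[\rm(ii)] For $r\leq R$ we have $L(r)-L(R)\leq(R/r)^2K(R)$ and
$$
|b_R-b_r|\leq R\sqrt{K(R)\big(L(r)-L(R)\big)}\leq R\sqrt{K(R)h(r)}\leq R\,h(r)\,.
$$
In particular $b_R/R\to0$ as $R\to\infty$.
\item[\rm(iii)] The function $r^{-d}K_0(r)$ is non-increasing, and $g(r)\leq c(d)\,r^{-d}K_0(r)$.
\item[\rm(iv)] The upper bound in \eqref{U} implies $K\leq K_0$. The lower bound implies $K_0\leq\kappa^{d+3}K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $h(r)=\int(1\land|z|^2/r^2)N(dz)$, since $N$ is infinite and absolutely continuous. Part (ii) consists of the Markov and Cauchy--Schwarz inequalities on $B_R\setminus B_r$. For (iii) write $r^{-d}K_0(r)=\int_{|z|<1}|z|^2g(r|z|)dz$. For (iv) integrate \eqref{U} against $|x|^2$, over $B_r$ and $B_{r/\kappa}$ respectively.
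\end{proof}

\begin{lemma}\label{lem:F}
For all $t,r>0$ we have
\begin{enumerate}
\item[\rm(i)] $\Theta_t(r)\leq2/(tK_0(r))$;
\item[\rm(ii)] $e^{-\Theta_t(r)}\leq1\land e\,(tK_0(r))^2$ and $F_t(r)\leq c(d)\,tK_0(r)r^{-d}$;
\item[\rm(iii)] $F_t(R)\leq c(d)F_t(r)$ whenever $R\geq2r$;
\item[\rm(iv)] $F_t(r)\leq c(d,c_g)\big(tg(r)+r^{-d}e^{-1/(2tK_0(r))}\big)$, provided $g(s)\leq c_g\,g(2s)$ for all $s>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=1$. Part (i) follows from $\Lambda_r(\lambda)\geq\lambda^2r^2K_0(r)/2$.

(ii) Clearly $\Theta\geq0$. The power series of $\cosh$ shows that $\Lambda_r(\lambda)\leq K_0(r)e^{\lambda r}$. If $K_0(r)<1$, we choose $e^{\lambda r}=1/K_0(r)$ and get the first inequality. The second then follows from Lemma~\ref{lem:basic}(iii).

(iii) Since $g(R)\leq g(r)$, it suffices to prove that $e^{-\Theta(R)}\leq e^{|B_1|}y$, where $y=R^dF(r)$. We may assume that $y<1$, and we define $\lambda>0$ by $e^{-\lambda R}=y$. As $y>e^{-\Theta(r)}$, we have $\Theta(r)>\lambda R\geq2\lambda r$. So there is $\lambda'$ with $2\lambda'r-\Lambda_r(\lambda')>2\lambda r$. Then $\lambda'>\lambda$ and $\Lambda_r(\lambda')\leq2\lambda'r$. Since $\Lambda_r$ is convex and vanishes at $0$, we get $\Lambda_r(\lambda)\leq2\lambda r\leq\lambda R$. Consequently,
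$$
\Lambda_R(\lambda)\leq\Lambda_r(\lambda)+|B_1|R^dg(r)e^{\lambda R}\leq\lambda R+|B_1|\,,
$$
and $\Theta(R)\geq\lambda R-|B_1|$, as needed.

(iv) We may assume that $y=r^dg(r)<1$. Splitting the integral at $|z|=r/\theta$ and using doubling, we get for $\theta>0$,
$$
\Lambda_r(\theta/r)\leq\theta^2K_0(r)+|B_1|r^dg(r/\theta)e^\theta\leq\theta^2K_0(r)+c\,y\,e^{3\theta/2}\,.
$$
The choice $\theta=\min\{1/(2K_0(r)),\frac23\log(1/y)\}$ gives $\Theta(r)\geq3\theta/2-c$. Hence $e^{-\Theta(r)}\leq c\,(y+e^{-3/(4K_0(r))})$, which implies the claim.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BKKL} J.~Bae, J.~Kang, P.~Kim, and J.~Lee. Heat kernel estimates for symmetric jump processes with mixed polynomial growths. {\it Ann. Probab.} 47, 2019. arXiv:1804.06918.

\bibitem{BGR} K.~Bogdan, T.~Grzywny, and M.~Ryznar. Density and tails of unimodal convolution semigroups. {\it J. Funct. Anal.} 266, 2014. arXiv:1305.0976.

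\bibitem{CKK} Z.-Q.~Chen, P.~Kim, and T.~Kumagai. Global heat kernel estimates for symmetric jump processes. {\it Trans. Amer. Math. Soc.} 363, 2011.

\bibitem{CK} Z.-Q.~Chen and T.~Kumagai. Heat kernel estimates for jump processes of mixed types on metric measure spaces. {\it Probab. Theory Related Fields} 140, 2008.

\bibitem{ChKaKi} S.~Cho, J.~Kang, and P.~Kim. Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps. arXiv:1901.08745.

\bibitem{Es} C.-G.~Esseen. On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. Verw. Gebiete} 9, 1968.

\bibitem{GRT} T.~Grzywny, M.~Ryznar, and B.~Trojan. Asymptotic behaviour and estimates of slowly varying convolution semigroups. {\it Int. Math. Res. Not.}, 2019. arXiv:1606.04178.

\bibitem{GS} T.~Grzywny and K.~Szczypkowski. Estimates of heat kernels of non-symmetric L\'evy processes. arXiv:1710.07793.

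\bibitem{GS20} T.~Grzywny and K.~Szczypkowski. L\'evy processes: concentration function and heat kernel bounds. {\it Bernoulli} 26, 2020. arXiv:1907.00778.

\bibitem{HK} M.~G.~Hahn and M.~J.~Klass. Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. {\it Ann. Probab.} 25, 1997.

\bibitem{HM} P.~Hitczenko and S.~Montgomery-Smith. Measuring the magnitude of sums of independent random variables. {\it Ann. Probab.} 29:447--466, 2001.

\bibitem{KS15} K.~Kaleta and P.~Sztonyk. Estimates of transition densities and their derivatives for jump L\'evy processes. {\it J. Math. Anal. Appl.} 431, 2015. arXiv:1307.1302.

\bibitem{KS17} K.~Kaleta and P.~Sztonyk. Small-time sharp bounds for kernels of convolution semigroups. {\it J. Anal. Math.} 132, 2017.

\bibitem{Kn} V.~Knopova. Compound kernel estimates for the transition probability density of a L\'evy process in $\R^n$. arXiv:1310.7081.

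\bibitem{KK} V.~Knopova and A.~Kulik. Intrinsic small time estimates for distribution densities of L\'evy processes. {\it Random Oper. Stoch. Equ.} 21, 2013. arXiv:1208.1348.

\bibitem{KSch} V.~Knopova and R.~L.~Schilling. Transition density estimates for a class of L\'evy and L\'evy-type processes. {\it J. Theoret. Probab.} 25, 2012. arXiv:0912.1482.

\bibitem{Mi} A.~Mimica. Heat kernel estimates for subordinate Brownian motions. {\it Proc. Lond. Math. Soc.} 113:627--648, 2016.

\bibitem{Pr} W.~E.~Pruitt. The growth of random walks and L\'evy processes. {\it Ann. Probab.} 9, 1981.

\bibitem{Sato} K.~Sato. {\it L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

\bibitem{Sz} P.~Sztonyk. Estimates of densities for L\'evy processes with lower intensity of large jumps. {\it Math. Nachr.} 290, 2017. arXiv:1505.04831.

\bibitem{Wa} T.~Watanabe. The isoperimetric inequality for isotropic unimodal L\'evy processes. {\it Z. Wahrsch. Verw. Gebiete} 63, 1983.

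\end{thebibliography}

\end{document}
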